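\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Twelve limit cycles in piecewise quadratic systems]{A short proof of the existence of twelve limit cycles in piecewise planar quadratic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 34C07, 34A36; Secondary: 37G15.}
\keywords{Crossing limit cycle, piecewise quadratic system, isochronous center.}

\begin{abstract}
Placing the Loud isochronous systems $S_1$ and $S_2$ on the two sides of a straight line through the origin gives a piecewise quadratic center. Braun, da Cruz, and Torregrosa showed for one oblique line, by a large second order computation, that at least $12$ crossing limit cycles bifurcate from it. We prove this by hand, and for every oblique line. The proof uses only first order integrals, at two different scales. Nine cycles come from the linear independence of ten elementary functions. The other three are created by the constant terms of the perturbation, and are found by comparing the areas of two circular segments.
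\end{abstract}

\maketitle

\section{Introduction}

Hilbert's $16$th problem asks how many limit cycles a planar polynomial system of degree $n$ can have. In degree $2$, at most three bifurcate from a focus or a center \cite{Bautin}, and there are examples with four in total \cite{Shi}. Many more appear if the system is allowed to be discontinuous along a straight line.

Fix an angle $\alpha$, and write
\[
c=\cos\alpha,\qquad s=\sin\alpha,\qquad h(x,y)=cy-sx,\qquad \Sigma=h^{-1}(0).
\]
A \emph{piecewise polynomial system of degree $n$} is a pair $Z=(Z^+,Z^-)$ of polynomial vector fields of degree at most $n$, with $Z^+$ acting in $h\geq0$ and $Z^-$ in $h\leq0$, see \cite{Filippov}. A periodic orbit is of \emph{crossing} type if, wherever it meets $\Sigma$, both fields are transversal to $\Sigma$ and point to the same side. It is a \emph{crossing limit cycle} if it is also isolated among the periodic orbits. Let $H_p^c(n)$ be the supremum of the number of crossing limit cycles in this class.

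In degree $1$, Huan and Yang \cite{HY} found an example with three cycles, which Llibre and Ponce \cite{LP} confirmed. A recent preprint of Xu and Yu \cite{XY} asserts that three is the maximum. In degree $2$, Llibre and Mereu \cite{LM} obtained $5$ cycles, Llibre and Tang \cite{LT} obtained $8$, and Tian and Yu \cite{TY} obtained $10$. The numbers $16$ and $13$ were announced in \cite{CNT} and \cite{GT}, but Braun, da Cruz, and Torregrosa \cite{BCT} report errors in both calculations. They establish $H_p^c(2)\geq12$, which is the bound currently quoted \cite{AN}.

Their theorem concerns two of the quadratic isochronous centers of Loud \cite{Loud}, in the form given in \cite{CS}:
\[
S_1:\left\{\begin{array}{l}\dot x=-y+x^2-y^2,\\[2pt] \dot y=x(1+2y),\end{array}\right.
\qquad\qquad
S_2:\left\{\begin{array}{l}\dot x=-y+x^2,\\[2pt] \dot y=x(1+y).\end{array}\right.
\]
The system $Z=(S_1,S_2)$ has a center at the origin. According to \cite[Theorem 1.4]{BCT}, at least $12$ crossing limit cycles bifurcate from this center when $(c,s)=(3/5,4/5)$, the line denoted there by $\tau=1/2$. The proof expands the difference function to order $15$ in the radius and to order $2$ in twenty parameters. It then blows up the parameters and verifies that an algebraic system, which is not displayed, has a transversal solution.

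We give a proof in which every calculation is written out. It applies to all \emph{oblique} lines, that is, whenever $0<|\alpha|<\pi/2$.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be an oblique line through the origin. Then at least $12$ crossing limit cycles bifurcate from the origin of $Z=(S_1,S_2)$ under piecewise quadratic perturbations. More precisely, for every neighborhood $U$ of the origin there are a piecewise quadratic field $Z_1$ and a piecewise constant field $Z_2$ such that
\[
Z_\e=Z+\e Z_1+\e^2Z_2
\]
has at least $12$ crossing limit cycles in $U$ for all sufficiently small $\e>0$. In particular, $H_p^c(2)\geq12$.
\end{theorem}

Both proofs need constant terms in the perturbation, but they divide the cycles differently.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\cline{2-4}
\multicolumn{1}{c|}{} & Line & Without constant terms & Added by constant terms\\
\hline
\cite{BCT} & $\tau=1/2$ & $11$ & $1$\\
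\hline
This paper & any oblique & $9$ & $3$\\
\hline
\end{tabular}
\end{center}

The second order computation of \cite{BCT} serves to pass from $9$ to $11$ in the middle column. We neither use nor reprove that step, and we do not treat the smooth centers also studied there. Instead we make better use of the constant terms. It is customary to take one cycle from them, by a pseudo-Hopf bifurcation, and \cite[Section 2.2]{BCT} suggests that nothing more can be gained. However, when the traces of the two linear parts are nearly opposite, they give three. The reason is that, at the scale of the constant terms, the system is close to a piecewise linear one whose foci can be moved off $\Sigma$.

The existence of three cycles in piecewise linear systems is well known, and we claim no novelty for it. Lemma~\ref{lem:three} is a first order version of the bifurcation from infinity of Freire, Ponce, Torregrosa, and Torres \cite{FPTT}; see also \cite{BPT,LNT} for three cycles arising from linear and piecewise linear centers. Lemma~\ref{lem:melnikov} is the standard Melnikov criterion, see \cite{LH}. The center $Z$ was introduced in \cite{BCT}, and its ten independent first order terms were found, through Taylor expansions, in the proof of Theorem 1.2 there. Our contribution is to compute ten such terms in closed form and to fit the piecewise linear configuration inside the nine cycles they produce. The proof relies on none of the cited results.

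Section~\ref{sec:tools} contains the criterion for limit cycles, the piecewise linear lemma, and a description of the center. Section~\ref{sec:first} treats first order perturbations without constant terms. Theorem~\ref{thm:main} is proved in Section~\ref{sec:second}.

\section{Limit cycles near a piecewise center}\label{sec:tools}

\subsection{The difference function}
Let $Y$ be a piecewise polynomial field, $r\mapsto p(r)$ an analytic parametrization of a segment of $\Sigma$, and $I\subset(0,\infty)$ a compact interval. Assume the following.
\begin{enumerate}
\item[(a)] For each $r\in I$, the field $Y$ has a crossing periodic orbit $\gamma_r$ made of an arc $\gamma_r^+$ in $h>0$ from $p(r)$ to $p(-r)$ and an arc $\gamma_r^-$ in $h<0$ from $p(-r)$ to $p(r)$.
\item[(b)] Near the closures of these arcs, $Y^\pm$ has an analytic first integral $K^\pm$, and $K^+\circ p$ and $K^-\circ p$ both equal $r^2$.
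\end{enumerate}
For a piecewise polynomial field $V$, put
\begin{equation}\label{eq:M}
M_V(r)=\int_{\gamma_r^+}\nabla K^+\cdot V^+\,dt+\int_{\gamma_r^-}\nabla K^-\cdot V^-\,dt,
\end{equation}
where $t$ is the time of $Y$. This function depends linearly on $V$. We say that a function has \emph{$k$ sign changes} if it takes nonzero values of alternating signs at some $k+1$ increasing points.

\begin{lemma}\label{lem:melnikov}
Let $Y_\e=Y+\e V+\e^2W$, with $V$ and $W$ piecewise polynomial. If $M_V$ has $k$ sign changes in $I$, then for all small $\e>0$ the system $Y_\e$ has at least $k$ crossing limit cycles, lying within $\CO(\e)$ of $\bigcup_{r\in I}\gamma_r$.
\end{lemma}

\begin{proof}
By transversality, for small $\e$ the orbit of $Y_\e$ through $p(r)$, $r\in I$, follows $\gamma_r$ up to $\CO(\e)$ and returns to a point $p(\Pi_\e(r))$. The map $\Pi_\e$ is positive, increasing, and analytic. The derivative of $K^\pm$ along $Y_\e^\pm$ is $\e\nabla K^\pm\cdot V^\pm+\CO(\e^2)$. Adding the increments of $K^+$ and $K^-$ along the two arcs and using (b), we get
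\[
\Pi_\e(r)^2-r^2=\e M_V(r)+\CO(\e^2).
\]
For small $\e>0$ this difference function has $k$ sign changes, and hence at least $k$ zeros. They are isolated by analyticity, so they give $k$ crossing limit cycles.
\end{proof}

\subsection{Three limit cycles from the constant terms}\label{sec:linear}
In the rotated coordinates $(u,v)=(cx+sy,\,cy-sx)$, the line $\Sigma$ is $v=0$ and the linear part of $S_1$ and $S_2$ is $R=(-v,u)$. Given real numbers $d^+$, $d^-$, $b$, define piecewise constant fields $D$ and $E$, in these coordinates, by
\[
D^+=(d^+,0),\qquad D^-=(-d^-,0),\qquad E^+=(0,b),\qquad E^-=(0,0).
\]
The orbits of $R+D^\pm$ are the circles centered at $(0,\pm d^\pm)$. Hence $Y=R+D$ satisfies (a) and (b) on every $I$, with $p(r)=(r,0)$ and $K^\pm=u^2+v^2\mp2d^\pm v$. For this center we write $N_V$ for the function \eqref{eq:M}.

\begin{lemma}\label{lem:three}
There is $\delta>0$ with the following property. Let $B=(B^+,B^-)$ be a pair of homogeneous linear fields whose traces $T^\pm$ satisfy
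\begin{equation}\label{eq:traces}
0<|T^++T^-|<\delta\,|T^+|.
\end{equation}
Then $d^+$, $d^-$, and $b$ can be chosen so that $N_{B+E}$ has three sign changes in $(0,\infty)$.
\end{lemma}

\begin{proof}
The circular segment bounded by $\gamma_r^\pm$ and $\Sigma$ has area $a(r,d^\pm)$, where
\[
a(r,d)=(r^2+d^2)\Big(\frac\pi2+\arctan\frac dr\Big)+dr .
\]
Along $\gamma_r^\pm$ we have $\nabla K^\pm\,dt=2(dv,-du)$, so each integral in \eqref{eq:M} is twice the outward flux through the arc. The flux of $B^\pm$ through the chord $[-r,r]\times\{0\}$ vanishes by symmetry. The divergence theorem therefore gives
\[
\tfrac12N_{B+E}(r)=T^+a(r,d^+)+T^-a(r,d^-)+2br .
\]

As $r\to\infty$ we have $a(r,d)=\frac\pi2(r^2+d^2)+2dr+\CO(1/r)$. As $r\to0^+$, the area tends to $\pi d^2$ if $d>0$ and to $0$ if $d<0$. Thus
\[
f(r)=a(r,1)-a(r,-2)-6r
\]
tends to $\pi$ at $0^+$ and to $-3\pi/2$ at $\infty$. Fix $\beta>0$ so small that $g(r)=f(r)+\beta r$ still takes a negative value. Since $g(0^+)=\pi$ and $g(r)\to+\infty$ as $r\to\infty$, the function $g$ has signs $+,-,+$ at three increasing points. Choose $\delta>0$ such that $g(r)-\mu\,a(r,d)$ has the same signs at these points for $0<\mu<\delta$ and $d\in\{1,-2\}$. This last function tends to $-\infty$, because $a$ grows quadratically and $g$ only linearly. So it has three sign changes.

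Now put $\nu=(T^++T^-)/T^+$. If $\nu<0$, take $(d^+,d^-)=(1,-2)$ and $2b=(\beta-6)T^+$. If $\nu>0$, take $(d^+,d^-)=(-2,1)$ and $2b=(6-\beta)T^+$. In both cases
\[
\tfrac12N_{B+E}(r)=\pm T^+\big(g(r)-|\nu|\,a(r,d^-)\big),
\]
and $0<|\nu|<\delta$ by \eqref{eq:traces}.
\end{proof}

\subsection{The center formed by $S_1$ and $S_2$}
From now on $0<|\alpha|<\pi/2$, so $c>0$ and $0<|s|<1$. The systems $S_1$ and $S_2$ have, respectively, the first integrals
\[
H^+=\frac{x^2+y^2}{1+2y},\qquad H^-=\frac{x^2+y^2}{(1+y)^2}.
\]
Parametrize $\Sigma$ near the origin by $p(r)=\dfrac{r}{1-sr}\,(c,s)$, and put $q=1-s^2r^2$. At $p(r)$ we have
\begin{equation}\label{eq:online}
1+y=\frac1{1-sr},\qquad 1+2y=\frac{1+sr}{1-sr},\qquad H^+=\frac{r^2}{q},\qquad H^-=r^2 .
\end{equation}
So $K^+=H^+/(1+s^2H^+)$ and $K^-=H^-$ both equal $r^2$ at $p(r)$. Near the origin the orbits of $S_1$ and $S_2$ are ovals, traversed counterclockwise, that cross $\Sigma$ exactly twice and transversally. Hence there is $r^*\in(0,1)$ such that $Z=(S_1,S_2)$ satisfies (a) and (b) on every $I\subset(0,r^*)$. From here on, $M_V$ refers to this center. Note that $\nabla K^+=q^2\,\nabla H^+$ on $\gamma_r^+$.

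If $V$ has no constant terms, let $T^\pm=T^\pm(V)$ be the trace of the linear part of $V^\pm$. Since $K^\pm=x^2+y^2+\cdots$, and the arcs $\gamma_r^\pm$ are half circles of radius $r$ up to $\CO(r^2)$, we have
\begin{equation}\label{eq:lead}
M_V(r)=\pi\,(T^++T^-)\,r^2+\CO(r^3).
\end{equation}

\section{First order perturbations for all oblique lines}\label{sec:first}

\subsection{Ten explicit integrals}
We use the three functions
\[
L(r)=\log\frac{1+sr}{1-sr},\qquad A(r)=2\arctan(cr),\qquad J(r)=\int_{\alpha-\pi}^{\alpha}\frac{d\theta}{1-r\sin\theta},
\]
which are analytic in $(-1,1)$. We also write $z=x+iy$.

System $S_1$ is $\dot z=z(z+i)$. Along its orbits,
\[
\frac{d}{dt}\arg z=1+y,\qquad \frac{d}{dt}\arg(z+i)=y,\qquad \frac{d}{dt}\log(1+2y)=2x .
\]
At $p(r)$ we have $z+i=(i+cr)/(1-sr)$. Together with \eqref{eq:online}, this gives the following integrals along $\gamma_r^+$:
\[
\int(1+y)\,dt=\pi,\qquad \int y\,dt=A,\qquad \int x\,dt=-L,\qquad \int(\dot x,\dot y)\,dt=-\frac{2r}{q}\,(c,s).
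\]
On this arc $H^+$ has the constant value $H=r^2/q$, so $1+H=(1+c^2r^2)/q$, and
\[
\tfrac12\nabla H^+=\frac{(x,\;y-H)}{1+2y}.
\]
We define five fields $V_j$, with $V_j^-=0$, by the table below. Its last column is $q^2$ times the integral of the preceding one.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
j & V_j^+ & \frac12\nabla H^+\cdot V_j^+ & \frac12M_{V_j}\\
\hline
1 & (1+2y)\,(x,y) & H(1+y) & \pi r^2q\\
2 & (x^2+y^2,\,0) & Hx & -r^2qL\\
3 & (1+2y)\,(y,0) & \frac12(\dot y-x) & \frac12q^2L-srq\\
4 & (1+2y)\,(x,-y) & \dot x+(1+H)y & q(1+c^2r^2)A-2crq\\
5 & (0,\,x^2+y^2) & H(1+H)y-H^2(1+y) & r^2(1+c^2r^2)A-\pi r^4
\end{array}
\]

System $S_2$ is $\dot z=(i+x)z$. So $\theta=\arg z$ satisfies $\dot\theta=1$, and $\frac{d}{dt}\log(1+y)=x$. On $\gamma_r^-$ we have $H^-=r^2$, that is, $z/(1+y)=re^{i\theta}$ with $\alpha-\pi\leq\theta\leq\alpha$. In particular $1+y=1/(1-r\sin\theta)$. Along this arc,
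\[
\int(1+y)\,dt=J,\qquad \int x\,dt=L,\qquad \int(\cos\theta,\sin\theta)\,dt=(2s,-2c),
\]
and
\[
\tfrac12\nabla H^-=\frac{\big(x,\;y-r^2(1+y)\big)}{(1+y)^2}.
\]
We define five more fields, now with $V_j^+=0$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
j & V_j^- & \frac12\nabla H^-\cdot V_j^- & \frac12M_{V_j}\\
\hline
6 & (1+y)\,(x,y) & r^2 & \pi r^2\\
7 & x\,(x,y) & r^3\cos\theta & 2sr^3\\
8 & (x^2+y^2,\,0) & r^2x & r^2L\\
9 & (1+y)\,(x,0) & 1+r\sin\theta-(1-r^2)(1+y) & \pi-2cr-(1-r^2)J\\
10 & (0,\,x^2+y^2) & r^2(1-r^2)(1+y)-r^2 & r^2(1-r^2)J-\pi r^2
\end{array}
\]
In row $9$ we used $x^2/(1+y)=r^2\cos^2\theta/(1-r\sin\theta)$. All ten fields are piecewise quadratic and have no constant terms.

\begin{lemma}\label{lem:independent}
The functions $M_{V_1},\dots,M_{V_{10}}$ are linearly independent on every interval $(0,\rho)\subset(0,r^*)$.
\end{lemma}

\begin{proof}
Suppose that $\frac12\sum_j\lambda_jM_{V_j}=0$ on $(0,\rho)$. By the tables and analyticity, this is an identity
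\[
P_0+P_1L+P_2A+P_3J=0\quad\text{on }(-1,1),
\]
where the $P_k$ are polynomials. We claim that they all vanish.

The function $1+\sin\theta$ has exactly one zero in $[\alpha-\pi,\alpha]$, a double one at $-\pi/2$. Hence, as $r\to-1^+$, the integral $J(r)$ lies between two positive multiples of $(1+r)^{-1/2}$. If $P_3\neq0$, then $P_3J$ has half-integer order at $r=-1$, while the other three terms are analytic there. So $P_3=0$. Next, continue the identity along a loop in the complex plane that goes once around $i/c$ and encloses none of $-i/c$, $\pm1/s$. This adds a nonzero constant to $A$ and leaves $L$ unchanged, so $P_2=0$. A loop around $1/s$ then gives $P_1=0$, and finally $P_0=0$.

We now read the coefficients from the tables. The equations
\begin{align*}
P_3&=(1-r^2)(\lambda_{10}r^2-\lambda_9)=0,\\
P_2&=(1+c^2r^2)(\lambda_4q+\lambda_5r^2)=0,\\
P_1&=\tfrac12\lambda_3q^2-\lambda_2r^2q+\lambda_8r^2=0
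\end{align*}
force all the $\lambda_j$ occurring in them to vanish, since $q=1-s^2r^2$ and $s\neq0$. What remains is $P_0=\pi\lambda_1r^2q+\pi\lambda_6r^2+2s\lambda_7r^3=0$, so $\lambda_1=\lambda_6=\lambda_7=0$ as well.
\end{proof}

\subsection{Nine sign changes with nearly opposite traces}

\begin{proposition}\label{prop:nine}
For every $\rho\in(0,r^*)$ there is a piecewise quadratic field $V$ without constant terms such that $M_V$ has nine sign changes in $(0,\rho)$ and the traces $T^\pm(V)$ satisfy \eqref{eq:traces}.
\end{proposition}

\begin{proof}
Let $\CV$ be the nine-dimensional subspace of the span of $V_1,\dots,V_{10}$ defined by $T^++T^-=0$. By Lemma~\ref{lem:independent}, the linear forms $W\mapsto M_W(r)$, $0<r<\rho$, span the dual of $\CV$. Choose nine of them that form a basis, corresponding to points $r_1<\dots<r_9$. Then the inequalities
\[
(-1)^jM_W(r_j)>0,\qquad j=1,\dots,9,
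\]
define a nonempty open subset of $\CV$. The linear form $T^+$ is not zero on $\CV$, as $V_1-V_6$ shows. So this open set contains a field $W$ with $T^+(W)\neq0$.

Take $V=W+\eta V_6$. Its traces satisfy $T^+(V)=T^+(W)$ and $T^+(V)+T^-(V)=2\eta$. For small $\eta>0$, condition \eqref{eq:traces} holds and the nine inequalities persist. By \eqref{eq:lead}, $M_V(r_0)>0$ for some $r_0\in(0,r_1)$. Thus $M_V$ alternates in sign at the ten points $r_0<r_1<\dots<r_9$.
\end{proof}

\section{Second order perturbations for all oblique lines}\label{sec:second}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $U$ is open. Choose $\rho\in(0,r^*)$ with $\gamma_r\subset U$ for $0<r<\rho$, and take $V$ from Proposition~\ref{prop:nine}. In the coordinates $(u,v)$ of Section~\ref{sec:linear}, write
\[
Z=R+Q,\qquad V=B+G,
\]
where $B^\pm$ are linear and $Q^\pm$, $G^\pm$ are homogeneous quadratic. Let $D$ and $E$ be the piecewise constant fields that Lemma~\ref{lem:three} provides for $B$. Then $M_V$ has nine sign changes and $N_{B+E}$ has three. These are finitely many strict inequalities, so we can fix $\kappa>0$ so small that
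\[
M_{V+\kappa D}=M_V+\kappa M_D\qquad\text{and}\qquad N_{B+E+\kappa Q}=N_{B+E}+\kappa N_Q
\]
still have nine sign changes in $(0,\rho)$ and three in $(0,\infty)$, respectively. Define
\[
Z_\e=Z+\e\,(V+\kappa D)+\e^2\kappa E .
\]

By Lemma~\ref{lem:melnikov} applied to the center $Z$, for small $\e>0$ this system has nine crossing limit cycles in $U$. They stay away from the origin as $\e\to0$.

Now rescale the plane by $(u,v)=\kappa\e\,(\tilde u,\tilde v)$, which preserves $\Sigma$ and its two sides. The field $Z_\e$ becomes
\[
(R+D)+\e\,(B+E+\kappa Q)+\e^2\kappa G .
\]
By Lemma~\ref{lem:melnikov} applied to the center $R+D$, for small $\e>0$ this system has three crossing limit cycles in a bounded region independent of $\e$. In the original variables they lie within $\CO(\e)$ of the origin. So they are contained in $U$ and differ from the previous nine, and $Z_\e$ has at least $12$ crossing limit cycles in $U$.
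\end{proof}

\end{document}
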